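\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\lett}{\mathrm{let}}
\newcommand{\act}{\mathrm{act}}

\title{Matching rules for substitution systems on finitely generated groups}
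\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study substitutions on a finitely generated group that are defined by an embedding of the group into itself with image of finite index. We give a condition on the embedding, certified by finitely many paths in a Cayley graph, under which the limit set of every such substitution is sofic. This extends Mozes' theorem to many groups of exponential growth. Among them are the solvable Baumslag--Solitar groups, the lamplighter groups and the groups $\Z^d\rtimes\Lambda$ with $d\geq2$, which need not be amenable. For an integer matrix acting on $\Z^d$, not necessarily expanding, we locate the threshold: the conclusion holds if the spectral radius is smaller than the modulus of the determinant, and it fails if the spectral radius is larger.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and guiding example}

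Let $\Aa$ be a finite set and let $S$ be a rule that replaces each letter of $\Aa$ by a square block of letters of fixed size. Applying the rule in every cell gives a map $S:\Aa^{\Z^2}\to\Aa^{\Z^2}$. Its \emph{limit set}
\[
X(S):=\bigcap_{n\geq0}\big\{\gamma S^n(x)\,\big|\,\gamma\in\Z^2,\ x\in\Aa^{\Z^2}\big\}
\]
consists of the configurations that can be desubstituted arbitrarily often.

Membership in $X(S)$ is a condition on all scales. Mozes \cite{Moz89} discovered that such hierarchies can nevertheless be enforced by finitely many local rules on decorated letters, that is, they define sofic subshifts. On $\Z$ this is false. Mozes' theorem was extended to Euclidean substitution tilings by Goodman-Strauss \cite{GS98}, Fernique and Ollinger \cite{FO10} and Vereshchagin \cite{Ver26}. Versions for computable sequences of rectangular substitutions are proven in \cite{AS14,CGPV26}.

Much less is known on other groups. Substitutions make sense whenever a group contains a copy of itself of finite index, see \cite{Cab23} for $\Z^d$, \cite{BHP21} for nilpotent lattices and \cite{Bit24} for general groups. Many groups of exponential growth have this property \cite{NP11}. The results on local rules closest to ours are the following. Barbieri and Sablik \cite{BS19} use particular planar substitutions to prove a simulation theorem for groups $\Z^2\rtimes\Lambda$. Bartholdi and Salo \cite{BS24} introduce substitutions on the subgroup of lamp configurations and show that these induce sofic subshifts on the lamplighter group. They point out that they have no general theory containing both this setting and the planar one. Each of these constructions is tailored to its group, and neither treats the substitutions attached to a self-embedding of the whole group.

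\medskip

This work addresses the problem of deciding for which groups and self-embeddings Mozes' theorem holds. We obtain the following results.

\begin{itemize}
\item We call a self-embedding of a finitely generated group \emph{diffuse} if the images of the generators can be represented by random paths that are spread thinly over the cosets, see Definition~\ref{def:diffuse}. Every substitution over a diffuse self-embedding has a sofic limit set, see Theorem~\ref{thm:main}.

\item For the natural self-embeddings of a semidirect product with abelian kernel, diffuseness follows as soon as word lengths grow more slowly than the index, see Proposition~\ref{prop:affine}. Thus a single argument covers the plane, solvable Baumslag--Solitar groups, lamplighter groups, the groups $\Z^2\rtimes\Z$ and the groups $\Z^d\rtimes\mathrm{GL}_d(\Z)$ with $d\geq2$, see Corollary~\ref{cor:examples}.

\item On $\Z^d$ the growth condition is sharp up to the case of equality, see Theorem~\ref{thm:threshold}. In particular, the analogue of Mozes' theorem fails for some self-embeddings of $\Z^2$.
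\end{itemize}

We build a subshift of finite type that simulates itself, as in the fixed-point method of Durand, Romashchenko and Shen \cite{DRS12}. No Turing machine is used. Instead, labels of bounded size travel along a network of wires, an idea going back to \cite{GS98,FO10}. The main difficulty is that a general group offers no grid in which to lay out the wires. We obtain them from the Lov\'asz local lemma.

\medskip

The paper is organized as follows. Section~\ref{subsec:system} fixes notation and Section~\ref{subsec:example} presents an example. The main results are stated in Section~\ref{sec:main}. In Section~\ref{sec:applications} we verify their hypothesis for semidirect products and, for completeness, for nilpotent lattices. Theorem~\ref{thm:main} is proven in Section~\ref{sec:proof1} and Theorem~\ref{thm:threshold} in Section~\ref{sec:proof2}.

\subsection{The underlying dynamical system}\label{subsec:system}

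Let $\Gamma$ be a finitely generated group with neutral element $e$ and let $\Aa$ be a finite set. The group acts on the compact space $\Aa^\Gamma$ by $(\gamma x)(g):=x(\gamma^{-1}g)$. A \emph{subshift} is a closed invariant subset, possibly empty. A \emph{patch} is a map from a finite subset of $\Gamma$ to $\Aa$. A subshift $Z$ is \emph{of finite type} if there are a finite set $T\ni e$ and a set $\mathcal Z\subseteq\Aa^T$ such that
\begin{equation}\label{eq:SFT}
Z=\big\{x\in\Aa^\Gamma\,\big|\,(x(\gamma t))_{t\in T}\in\mathcal Z\text{ for all }\gamma\in\Gamma\big\}.
\end{equation}
A subshift is \emph{sofic} if it is the image of a subshift of finite type under a letter-to-letter map.

Let $\Sigma$ be a finite symmetric generating set with $e\in\Sigma$. A \emph{path} is a sequence $(g_0,\dots,g_l)$ in $\Gamma$ with $l\geq1$ and $g_i^{-1}g_{i+1}\in\Sigma$. Connectedness of subsets of $\Gamma$ refers to such paths, and $|g|$ denotes the word length.

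\subsection{A guiding example: A substitution on a Baumslag--Solitar group}\label{subsec:example}

Let $\Gamma=\langle a,t\mid tat^{-1}=a^2\rangle$. The assignment $\varphi(a)=a^3$, $\varphi(t)=t$ defines an injective endomorphism, and every element of $\Gamma$ is uniquely of the form $\varphi(\gamma)a^i$ with $i\in\{0,1,2\}$. Let $\Aa=\{0,1\}$ and consider the rule
\[
0\mapsto001,\qquad 1\mapsto110.
\]
We define $S(x)$ by writing the image of the letter $x(\gamma)$ on the three cells $\varphi(\gamma),\varphi(\gamma)a,\varphi(\gamma)a^2$. A configuration in the limit set carries a substitution sequence on every coset $g\langle a\rangle$. The positions of the supertiles on the different cosets are tied together on all scales.

\begin{proposition}
The limit set of this substitution is a sofic subshift of $\Aa^\Gamma$.
\end{proposition}

\begin{proof}
This is a special case of Corollary~\ref{cor:examples}~(c).
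\end{proof}

On $\Z$ the same rule has a non-empty limit set without periodic points, which therefore is not sofic. The difference lies in the length of the wires. A wire that joins two neighboring supertiles of level $n$ has length $3^n$ in $\Z$, which is the volume of a supertile. In $\Gamma$ the element $a^{3^n}$ has length $O(n)$, so there is room for the wires of all levels at once.

\section{Main results for general substitution systems}\label{sec:main}

\subsection{Substitutions over self-embeddings}

A \emph{self-embedding} of $\Gamma$ is an injective endomorphism $\varphi$ whose image has finite index $m\geq2$. A \emph{digit set} is a set $F\subseteq\Gamma$ such that every element of $\Gamma$ is uniquely of the form $\varphi(\gamma)f$ with $f\in F$. Put $F_0:=\{e\}$ and $F_{n+1}:=\varphi(F_n)F$. Then $F_n$ is a digit set for $\varphi^n$, and $F_{j+n}=\varphi^n(F_j)F_n$.

\begin{definition}
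A \emph{substitution over $\varphi$} is given by a digit set $F$ and a map $S_0:\Aa\to\Aa^F$. It acts on configurations and patches by
\[
S(x)\big(\varphi(\gamma)f\big):=S_0\big(x(\gamma)\big)(f).
\]
For a subshift $Z$ with $S(Z)\subseteq Z$, we define the \emph{limit sets}
\[
X(S,Z):=\bigcap_{n\geq0}\Gamma S^n(Z),\qquad X(S):=X(S,\Aa^\Gamma).
\]
\end{definition}

A letter $a$ is viewed as a patch on $\{e\}$, so $S^n(a)$ is a patch on $F_n$. We have $S(\gamma x)=\varphi(\gamma)S(x)$. Hence the sets $\Gamma S^n(Z)=F_n^{-1}S^n(Z)$ are compact and decreasing. Since $F_n$ is finite, compactness yields
\begin{equation}\label{eq:desub}
X(S,Z)\subseteq F_n^{-1}S^n\big(X(S,Z)\big),\qquad n\in\N.
\end{equation}
We work with limit sets because in general the sets $F_n$ contain no large balls, as Section~\ref{subsec:example} shows. The subshift generated by the patches $S^n(a)$ is treated in Corollary~\ref{cor:nilpotent}.

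\subsection{Diffuse self-embeddings}

The \emph{load} of a path $w=(g_0,\dots,g_l)$ on a set $p\subseteq\Gamma$ is the number $\mathrm{load}_p(w)$ of indices $i$ with $g_i\in p$.

\begin{definition}\label{def:diffuse}
A self-embedding $\varphi$ is \emph{diffuse} if there are a generating set $\Sigma$ as above, an $n_0\in\N$, a finite non-empty set $O\subseteq\Gamma$ and, for all $o,o'\in O$ and $s\in\Sigma$, a path $w(o,s,o')$ from $o$ to $\varphi^{n_0}(s)o'$ such that
\begin{equation}\label{eq:diffuse}
\frac1{|O|^2}\sum_{o,o'\in O}\ \sum_{s\in\Sigma}\mathrm{load}_p\big(w(o,s,o')\big)\leq\frac1{12}
\qquad\text{for every coset }p\in\varphi^{n_0}(\Gamma)\backslash\Gamma.
\end{equation}
\end{definition}

The condition involves finitely many paths and finitely many cosets. It is similar in spirit to the multiplicity bounds for maps between graphs studied by D.~Thurston \cite{Thu19}.

\subsection{First main result: Existence of matching rules}

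\begin{theorem}\label{thm:main}
Let $\varphi$ be a diffuse self-embedding of a finitely generated group $\Gamma$ and let $S$ be a substitution over $\varphi$. Then $X(S)$ is sofic. More generally, $X(S,Z)$ is sofic for every subshift of finite type $Z$ with $S(Z)\subseteq Z$.
\end{theorem}

The digit set and the rule are arbitrary. In particular, we assume neither primitivity nor unique desubstitution, and the supertiles may be disconnected. The group need not be amenable or finitely presented.

\subsection{Second main result: A threshold on $\Z^d$}

A self-embedding of $\Z^d$ is an integer matrix $M$ with $|\det M|\geq2$. Denote its spectral radius by $\rho(M)$.

\begin{theorem}\label{thm:threshold}
Let $M$ be a self-embedding of $\Z^d$.
\begin{enumerate}[(a)]
\item If $\rho(M)<|\det M|$, then $X(S)$ is sofic for every substitution $S$ over $M$.
\item If $\rho(M)>|\det M|$, then there is a substitution $S$ over $M$ on two letters for which $X(S)$ is not sofic.
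\end{enumerate}
\end{theorem}

Part (a) includes all expanding matrices in dimension $d\geq2$, but it also allows contracting directions. Part (b) applies for instance to $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$.

\begin{remark}
The case $\rho(M)=|\det M|$ contains $d=1$, where the conclusion of (a) fails. We do not decide this case for $d\geq2$. Nor do we claim that diffuseness is necessary in Theorem~\ref{thm:main}.
\end{remark}

\section{Applications of the theory}\label{sec:applications}

\subsection{Semidirect products}

Let $\Gamma=B\rtimes\Lambda$ be finitely generated with $B$ abelian, written additively. Let $\mu$ be an injective endomorphism of $B$ that commutes with the action of $\Lambda$ and has index $2\leq m<\infty$. Then
\[
\varphi(\lambda b):=\lambda\,\mu(b),\qquad \lambda\in\Lambda,\ b\in B,
\]
is a self-embedding of index $m$. The next proof corrects one digit at a time between random endpoints, as in the routing scheme of Valiant and Brebner \cite{VB81}.

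\begin{proposition}\label{prop:affine}
If $|\mu^n(b)|=o(m^n)$ for every $b\in B$, where the word length is taken in $\Gamma$, then $\varphi$ is diffuse.
\end{proposition}

\begin{proof}
Choose $\Sigma\subseteq B\cup\Lambda$ and write $b^\lambda:=\lambda^{-1}b\lambda$. The map $\varphi^n(\Gamma)\lambda b\mapsto b+\mu^n(B)$ identifies $\varphi^n(\Gamma)\backslash\Gamma$ with $B/\mu^n(B)$. Let $R$ be a transversal of $B/\mu(B)$. Each $R^\lambda$ is a transversal as well. If every $b_j$ ranges over some transversal of $B/\mu(B)$, then the sums $\sum_{j<n}\mu^j(b_j)$ represent each element of $B/\mu^n(B)$ exactly once. Put
\[
O:=\Big\{\sum_{j<n}\mu^j(b_j)\,\Big|\,b_j\in R\Big\}.
\]

Let $s=\lambda b\in\Sigma$, and let $o,o'\in O$ have the digits $b_j$ and $b_j'$. Starting at $o$, we multiply from the right first by $\varphi^n(s)$ and then by $\mu^j(b_j'-b_j^\lambda)$ for $j=0,\dots,n-1$. Just before the factor with index $j$ we are at
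\begin{equation}\label{eq:position}
\lambda\Big(\mu^n(b)+\sum_{i<j}\mu^i(b_i')+\sum_{j\leq i<n}\mu^i(b_i^\lambda)\Big),
\end{equation}
and we end at $\varphi^n(s)o'$. Spell each factor by a fixed shortest non-empty word. This defines the path $w(o,s,o')$. Only finitely many elements $b$ and $b_j'-b_j^\lambda$ occur, independently of $n$. Hence there are numbers $L_j=o(m^j)$ such that the factor with index $j$ has length at most $L_j$ and the first factor has length at most $L_n$.

Now let $o,o'$ be independent and uniform. The coset of $o$ is uniformly distributed. Given $b_j$ and $b_j'$, the word for the factor with index $j$ is fixed, and the point \eqref{eq:position} lies in a prescribed coset with probability at most $m^{1-n}$. Right multiplication permutes the cosets, so the same bound holds at every point along that word. The left-hand side of \eqref{eq:diffuse} with $n_0=n$ is therefore at most
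\[
|\Sigma|\,m^{1-n}\sum_{j=0}^n(L_j+1).
\]
This tends to zero as $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:examples}
In each of the following cases, $X(S)$ is sofic for every substitution $S$ over $\varphi$.
\begin{enumerate}[(a)]
\item $\Gamma=\Z^d$ and $\mu=M$ with $\rho(M)<|\det M|$.
\item $\Gamma=\Z^d\rtimes\Lambda$ with $d\geq2$, where $\Lambda$ is any finitely generated group acting by automorphisms, and $\mu$ is multiplication by an integer $p\geq2$.
\item $\Gamma=\mathrm{BS}(1,q)=\Z[1/q]\rtimes\Z$ with $q\geq2$, and $\mu$ is multiplication by an integer $p\geq2$ coprime to $q$.
\item $\Gamma=(\Z/q\Z)\wr\Z=(\Z/q\Z)[t^{\pm1}]\rtimes\Z$ with $q\geq2$, and $\mu$ is multiplication by $1+t$.
\end{enumerate}
\end{cor}

\begin{proof}
We check the hypothesis of Proposition~\ref{prop:affine} and apply Theorem~\ref{thm:main}. In (a), $m=|\det M|$ and $|M^nb|=O(n^d\rho(M)^n)$. In (b), $m=p^d$ and $|p^nb|=O(p^n)$. In (c), $m=p$, and the expansion in base $q$ gives $|p^nb|=O(n)$. In (d), $m=q$, and $(1+t)^nb$ is supported in $[-C,n+C]$ for some $C=C(b)$, so its length is $O(n)$.
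\end{proof}

\subsection{Lattices in nilpotent Lie groups}

Let $G$ be a simply connected nilpotent Lie group with $\dim G\geq2$ and let $\Gamma$ be a lattice in $G$. Let $\varphi$ be an automorphism of $G$ with $\varphi(\Gamma)\subseteq\Gamma$ whose differential has only eigenvalues of modulus greater than one. This includes the setting of \cite{BHP21}. Fix a left-invariant Riemannian metric and let $\|g\|$ be the distance from $g$ to $e$. Then $\varphi^{-n}$ is $C\theta^n$-Lipschitz for some $C>0$ and $\theta<1$.

\begin{proposition}\label{prop:nilpotent}
The restriction of $\varphi$ to $\Gamma$ is diffuse.
\end{proposition}

\begin{proof}
Choose a compact set $V$ with $\Gamma V=G$ and put $\Sigma:=\Gamma\cap VV^{-1}$. Let $u_1,\dots,u_J\in G$ be distinct modulo $\Gamma$. For all $i,j$ and $s\in\Sigma$, choose a curve from $u_i$ to $su_j$. Since $\dim G\geq2$, general position allows us to assume that in $\Gamma\backslash G$ the interiors of these curves avoid the points $\Gamma u_i$ and have no triple points. Then each point of $G$ lies on at most $2J|\Sigma|$ of the $\Gamma$-translates of the curves. The translates form a locally finite family and $\Gamma\backslash G$ is compact. So every set of sufficiently small diameter meets at most $2J|\Sigma|$ of them. For large $n$ this applies to all the sets $\varphi^{-n}(gV)$, $g\in\Gamma$.

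Choose $o_i\in\Gamma$ with $\varphi^n(u_i)\in o_iV$. These points are distinct for large $n$. If $W$ is the curve from $u_i$ to $su_j$, then $\{g\in\Gamma\mid gV\cap\varphi^n(W)\neq\emptyset\}$ is connected and contains $o_i$ and $\varphi^n(s)o_j$. Join these two points inside this set by a path that uses no point more than twice. The total load of all these paths on a coset of $\varphi^n(\Gamma)$ is at most $4J|\Sigma|$. Thus \eqref{eq:diffuse} holds for $O=\{o_1,\dots,o_J\}$ if $J\geq48|\Sigma|$.
\end{proof}

A patch is \emph{legal} if a translate of it occurs in some $S^n(a)$ with $n\geq1$. Let $\Omega(S)$ be the set of configurations all of whose patches are legal. To reduce $\Omega(S)$ to a limit set, we use a testing domain in the sense of Band, Beckus, Pogorzelski and Tenenbaum \cite{BBPT24}.

\begin{cor}\label{cor:nilpotent}
For every substitution $S$ over $\varphi|_\Gamma$, both $X(S)$ and $\Omega(S)$ are sofic.
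\end{cor}

\begin{proof}
Only $\Omega(S)$ needs an argument. A geometric series gives $c>0$ with $\|\varphi^{-n}(f)\|\leq c$ for all $n$ and $f\in F_n$. Let $T:=\{t\in\Gamma\mid\|t\|\leq2c+1\}$. If $K\subseteq\Gamma$ is finite and $n$ is large in terms of $K$, then
\begin{equation}\label{eq:testing}
\varphi^n(\gamma)fK\subseteq\varphi^n(\gamma T)F_n\qquad\text{for all }\gamma\in\Gamma,\ f\in F_n.
\end{equation}
Indeed, $fk=\varphi^n(t)f'$ with $f'\in F_n$ implies $\|t\|\leq2c+\|\varphi^{-n}(k)\|$.

Let $Z$ be the subshift of finite type in which all patches on translates of $T$ are legal. Since $S$ maps legal patches to legal patches, \eqref{eq:testing} gives $S^l(Z)\subseteq Z$ for some $l\geq1$ and $X(S^l,Z)\subseteq\Omega(S)$.

Conversely, let $x\in\Omega(S)$. Larger and larger patches of $x$ occur in patches $S^{n_i}(a_i)$, say at positions $\varphi(\gamma_i)f_i$ with $f_i\in F$. Pass to a subsequence along which $f_i=f$ is constant and the patches $\gamma_i^{-1}S^{n_i-1}(a_i)$ converge to a configuration $x'$. Then $x'\in\Omega(S)$ and $x=f^{-1}S(x')$. Iterating and using $\Omega(S)\subseteq Z$, we get $\Omega(S)=X(S^l,Z)$. Now apply Proposition~\ref{prop:nilpotent} and Theorem~\ref{thm:main} to $\varphi^l$ and $S^l$.
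\end{proof}

\section{Proof of the first main result}\label{sec:proof1}

Throughout this section, $\varphi$ is diffuse with data $\Sigma,n_0,O,w$ as in Definition~\ref{def:diffuse}, and $F$ is the digit set of $S$.

\subsection{Routing of constraint systems}

A \emph{constraint system} consists of a finite set $\Vv$ of variables and a finite set of \emph{constraints}. These are formal expressions
\[
c=\mathsf R\big((\gamma_1,v_1),\dots,(\gamma_a,v_a)\big),\qquad\gamma_i\in\Gamma,\ v_i\in\Vv,
\]
where $\mathsf R$ is a relation symbol. We assume that every variable occurs in some constraint, and we abbreviate the argument $(e,v)$ by $v$. The group acts on $\Gamma\times\Vv$ by left multiplication. Suppose that the symbols are interpreted as relations on a set $Q$. A map $z:\Gamma\times\Vv\to Q$ \emph{satisfies $c$ at $\gamma$} if $(z(\gamma\gamma_i,v_i))_{i\leq a}$ belongs to $\mathsf R$. It is a \emph{solution} if it satisfies all constraints at all $\gamma\in\Gamma$.

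The following proposition assigns a wire $D_v$ to each variable and several possible locations $g_{c,\varepsilon}$ to each constraint. It is essential that the bound $k$ does not depend on the size of the system.

\begin{proposition}\label{prop:routing}
For every $r\in\N$ there is a $k\in\N$ with the following property. Consider a constraint system whose constraints have at most $r$ arguments, and let $v_0\in\Vv$. Then there are $n\geq1$, finite connected sets $D_v\subseteq\Gamma$ for $v\in\Vv$, a finite set $\Ee$, and points $g_{c,\varepsilon}\in\Gamma$ for all constraints $c$ and $\varepsilon\in\Ee$ such that
\begin{enumerate}[(a)]
\item $F_n\subseteq D_{v_0}$;
\item $g_{c,\varepsilon}\in\varphi^n(\gamma)D_v$ whenever $(\gamma,v)$ is an argument of $c$;
\item every $g\in\Gamma$ lies in $\varphi^n(\gamma)D_v$ for at most $k$ pairs $(\gamma,v)$;
\item every $g\in\Gamma$ equals $\varphi^n(\gamma)g_{c,\varepsilon}$ for fewer than $|\Ee|$ triples $(\gamma,c,\varepsilon)$.
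\end{enumerate}
\end{proposition}

By a \emph{periodic graph} we mean a graph with all degrees in $\{1,2,3\}$ on which $\Gamma$ acts freely with finitely many orbits of vertices, such that no edge joins two vertices of the same orbit. Invariant subdivisions of periodic graphs are periodic. A \emph{drawing of order $j$} is a map $h$ from the vertices to $\Gamma$ such that
\[
h(\gamma x)=\varphi^j(\gamma)h(x),\qquad h(x)^{-1}h(x')\in\Sigma\quad\text{for adjacent }x,x'.
\]
Its \emph{congestion} is the maximal cardinality of a fiber of $h$. We reduce the congestion by repeated use of the local lemma, a strategy known from packet routing \cite{LMR94}.

\begin{lemma}\label{lem:halving}
There is an $H_0$ such that the following holds for all $H\geq H_0$ and $j\geq0$. If a periodic graph has a drawing $h$ of order $j$ with congestion at most $H$, then an invariant subdivision has a drawing $h'$ of order $j+n_0$ with congestion at most $H/2$. Moreover, $h'(x)\in\varphi^{n_0}(h(x))O$ for all original vertices $x$.
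\end{lemma}

\begin{proof}
Let $\Pi$ be the set of all points on the paths $w(o,s,o')$, and let $L$ be the maximal number of entries of such a path. Orient the edges invariantly. Give each orbit of vertices an independent uniform label in $O$, and write $o(x)$ for the label of the orbit of $x$. Put $h'(x):=\varphi^{n_0}(h(x))o(x)$. Subdivide an edge from $x$ to $x'$ and draw it along the path
\[
\varphi^{n_0}(h(x))\cdot w\big(o(x),\,h(x)^{-1}h(x'),\,o(x')\big),
\]
which runs from $h'(x)$ to $h'(x')$. This gives a drawing of order $j+n_0$.

Let $N_g$ be the total load of all these paths on $\{g\}$. It bounds the cardinality of the fiber of $h'$ over $g$, and it depends only on the coset $\varphi^{j+n_0}(\Gamma)g$. At most $3H$ edges start in any fiber $h^{-1}(\eta)$, and the labels at the two ends of an edge are independent. As $\eta$ ranges over $\Gamma$, the points $\varphi^{n_0}(\eta)^{-1}g$ range over a coset of $\varphi^{n_0}(\Gamma)$. Hence \eqref{eq:diffuse} gives
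\[
\mathbb E(N_g)\leq3H\cdot\tfrac1{12}=\tfrac H4.
\]

Only edges starting in a fiber $h^{-1}(\eta)$ with $\varphi^{n_0}(\eta)^{-1}g\in\Pi$ can contribute to $N_g$. Thus $N_g$ depends on at most $6H|\Pi|$ labels. An orbit of edges contributes at most $L$ to $N_g$, so changing one label changes $N_g$ by at most $3L$. The bounded differences inequality \cite{McD89} yields
\[
\mathbb P\big(N_g>\tfrac H2\big)\leq\exp\Big(-\frac{2(H/4)^2}{6H|\Pi|\,(3L)^2}\Big)=\exp\Big(-\frac H{432\,|\Pi|L^2}\Big).
\]
There is one such event for each of the finitely many cosets of $\varphi^{j+n_0}(\Gamma)$. Each label enters at most $3|\Pi|$ of them, so each event shares labels with at most $18H|\Pi|^2$ events. By the Lov\'asz local lemma \cite[Chapter~5]{AlSp}, all of them can be avoided once $H$ exceeds a bound depending only on $|\Pi|$ and $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:routing}]
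\underline{Step 1: The initial graph.} For each variable $v$, take a line graph $\Pp_v$ with one vertex for each occurrence of $v$ as an argument. Append one further end vertex $b$ to $\Pp_{v_0}$. For each constraint $c$, take a line graph $\Pp_c$ with one vertex for each argument. Form the copies $\{\gamma\}\times\Pp_v$ and $\{\gamma\}\times\Pp_c$ for $\gamma\in\Gamma$. If $(\gamma_i,v_i)$ is the $i$-th argument of $c$, join the $i$-th vertex of $\{\gamma\}\times\Pp_c$ to the corresponding vertex of $\{\gamma\gamma_i\}\times\Pp_{v_i}$. The result is a periodic graph $\Gg$.

Let $\Ww_v$ be the finite connected subgraph formed by $\{e\}\times\Pp_v$, the joining edges that leave it, and the copies of the $\Pp_c$ to which they lead. Every vertex belongs to $\gamma\Ww_v$ for at most $r$ pairs $(\gamma,v)$. Send the copies indexed by $\gamma$ to $\gamma$, and subdivide each joining edge according to a word for $\gamma_i$. This gives a drawing of order $0$ with finite congestion.

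\medskip

\underline{Step 2: Reducing the congestion.} We repeatedly modify $\Gg$, the subgraphs $\Ww_v$ and the drawing $h$. At order $j$ we maintain vertices $b(\eta)$ of degree one, $\eta\in\Gamma$, such that
\begin{equation}\label{eq:terminals}
h(b(\eta))=\eta,\qquad\gamma\, b(\eta)=b\big(\varphi^j(\gamma)\eta\big),\qquad b(f)\in\Ww_{v_0}\quad\text{for }f\in F_j.
\end{equation}
At order $0$ we take $b(\eta):=(\eta,b)$.

For each $o\in O$, fix a finite tree $\Tt_o$ with degrees at most $3$ and a map from its vertices to $\Gamma$ that sends edges to steps in $\Sigma$. We require that one leaf, the root, is sent to $o$ and that the other leaves are sent bijectively to $F_{n_0}$. Such trees exist because $e\in\Sigma$. Let $C_0$ be their total number of vertices, and enlarge $H_0$ to an integer with $H_0\geq4C_0$.

Suppose that the congestion is at most $H$, where $H\geq H_0$, and apply Lemma~\ref{lem:halving}. The vertex $b(\eta)$ is now drawn at $\varphi^{n_0}(\eta)o$ for some $o\in O$. Identify it with the root of a copy of $\Tt_o$, drawn after translation by $\varphi^{n_0}(\eta)$. The other leaves of this copy are the new vertices $b(\varphi^{n_0}(\eta)f)$, $f\in F_{n_0}$. Subdivide the $\Ww_v$ accordingly, and add the trees belonging to $\eta\in F_j$ to $\Ww_{v_0}$.

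Then \eqref{eq:terminals} holds at order $j+n_0$, and every vertex still belongs to at most $r$ of the graphs $\gamma\Ww_v$. The new congestion is at most $H/2+C_0\leq3H/4$. After finitely many rounds we reach a drawing $h$ of some order $j$ with congestion at most $H_0$.

\medskip

\underline{Step 3: Thickening.} Fix $t\geq1$ with $m^t>H_0$ and a finite connected set $U\supseteq F_t\cup\varphi^t(\Sigma)$. Let $x_c$ be a vertex of $\{e\}\times\Pp_c$, and put
\[
n:=j+t,\qquad D_v:=\varphi^t\big(h(\Ww_v)\big)U,\qquad\Ee:=F_t,\qquad g_{c,\varepsilon}:=\varphi^t\big(h(x_c)\big)\varepsilon.
\]
The sets $D_v$ are connected by the choice of $U$. Property (a) follows from \eqref{eq:terminals}. Property (b) holds because $x_c\in\gamma\Ww_v$ for each argument $(\gamma,v)$ of $c$. Property (c) holds with $k:=rH_0|U|$, which is independent of the system. Finally, the equation $g=\varphi^n(\gamma)g_{c,\varepsilon}=\varphi^t(h(\gamma x_c))\varepsilon$ determines $\varepsilon$ and $h(\gamma x_c)$. This leaves at most $H_0<|\Ee|$ choices for $(\gamma,c)$, which proves (d).
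\end{proof}

\subsection{A subshift that simulates itself}

Let $Z$ be given by \eqref{eq:SFT}. The construction refers to itself, so the order of the choices matters. We first fix the formal shape of the rules, then route them, and only afterwards give the symbols a meaning.

\medskip

\underline{Step 1: The syntax.} The \emph{basic symbols} are $\mathsf{Eq}$, $\mathsf{Act}$, $\mathsf{Tail}$ and $\mathsf{Step}_s$ for $s\in\Sigma$ with two arguments, $\mathsf{And}$ and $\mathsf{Sub}$ with three arguments, and $\mathsf{Adm}$ with $|T|$ arguments. Each basic symbol $\mathsf R$ has a \emph{guarded} version $\mathsf R^?$ with an additional first argument. Let $k$ be the constant of Proposition~\ref{prop:routing} for $r:=\max\{4,|T|+1\}$, and put
\[
I:=\{\pos,\lett\}\cup\{1,\dots,k\}.
\]
A constraint is \emph{elementary} if its symbol is basic or guarded and its arguments lie in $\Sigma\times I$. Let $\alpha_1,\dots,\alpha_N$ be the list of all elementary constraints.

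We define a constraint system $\Nn$. Its set $\Vv$ of variables consists of $I$, of $\tau_1,\dots,\tau_N$, and of one variable $\beta_j$ for each $\alpha_j$ with a guarded symbol. Its constraints are the following, where $\vec u$ stands for a list of arguments.
\begin{enumerate}[({N}1)]
\item $\mathsf{Step}_s\big(\pos,(s,\pos)\big)$ for $s\in\Sigma$.
\item $\mathsf{Adm}\big(((t,\lett))_{t\in T}\big)$.
\item $\mathsf{Act}(\pos,\tau_1)$, and $\mathsf{Tail}(\tau_j,\tau_{j+1})$ for $j<N$.
\item $\mathsf R^?(\tau_j,\vec u)$, if $\alpha_j=\mathsf R(\vec u)$ with $\mathsf R$ basic.
\item $\mathsf{And}(\tau_j,u_0,\beta_j)$ and $\mathsf R^?(\beta_j,\vec u)$, if $\alpha_j=\mathsf R^?(u_0,\vec u)$.
\end{enumerate}

\medskip

\underline{Step 2: The layout.} Apply Proposition~\ref{prop:routing} to $\Nn$ with $v_0=\lett$. Write $\psi:=\varphi^n$ and
\[
\mathcal L(g):=\{(\gamma,v)\in\Gamma\times\Vv\mid g\in\psi(\gamma)D_v\}.
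\]
Then $|\mathcal L(g)|\leq k$ and $\mathcal L(\psi(\eta)g)=\eta\mathcal L(g)$. Choose injections $\iota_g:\mathcal L(g)\to\{1,\dots,k\}$ for $g\in F_n$, and extend the choice to all $g$ by $\iota_{\psi(\eta)g}(\eta\ell):=\iota_g(\ell)$. We think of $\iota_g(\ell)$ as the register in which the cell $g$ stores the variable $\ell$.

Let $P:=(\psi(\Gamma)\backslash\Gamma)\times\Ee$. The following elementary constraints are called \emph{active} at the position $(\psi(\Gamma)g,\varepsilon)\in P$.
\begin{itemize}
\item \emph{Wires:} $\mathsf{Eq}\big(\iota_g(\ell),(s,\iota_{gs}(\ell))\big)$ for $s\in\Sigma$ and $\ell\in\mathcal L(g)\cap\mathcal L(gs)$.
\item \emph{Gates:} $\mathsf R\big(\iota_g(\gamma\ell_1),\dots,\iota_g(\gamma\ell_a)\big)$ whenever $c=\mathsf R(\ell_1,\dots,\ell_a)$ is a constraint of $\Nn$ and $g=\psi(\gamma)g_{c,\varepsilon}$.
\item \emph{Output:} $\mathsf{Sub}\big(\pos,\iota_g(\gamma,\lett),\lett\big)$, where $\gamma$ is determined by $g\in\psi(\gamma)F_n$.
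\end{itemize}
These expressions are defined by Proposition~\ref{prop:routing}~(a) and (b), and they depend only on the coset of $g$ and on $\varepsilon$. For $u\in P$, let $\act(u)\in\{0,1\}^N$ be the word whose $j$-th letter is $1$ exactly if $\alpha_j$ is active at $u$.

\medskip

\underline{Step 3: The semantics.} Let $Q$ be the disjoint union of $P$, $\Aa$ and the set of binary words of length at most $N$. An element of $Q$ is \emph{true} if it is a word beginning with $1$. We interpret the symbols on $Q$ as follows.
\begin{itemize}
\item $\mathsf{Eq}$ is equality, and $\mathsf{Adm}$ is the set $\mathcal Z$ from \eqref{eq:SFT}.
\item $\mathsf{Step}_s(u,u')$ means that $u=(p,\varepsilon)\in P$ and $u'=(ps,\varepsilon)$.
\item $\mathsf{Sub}(u,a,a')$ means that $u=(\psi(\Gamma)f,\varepsilon)$ with $f\in F_n$, that $a\in\Aa$ and that $a'=S^n(a)(f)$.
\item $\mathsf{Act}$ is the graph of $\act$, and $\mathsf{Tail}$ is the graph of the map that deletes the first letter of a word. Both maps are extended to $Q$ by the empty word.
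\item $\mathsf{And}(u,u',u'')$ means that $u''$ is the word $1$ if $u$ and $u'$ are both true, and the word $0$ otherwise.
\item $\mathsf R^?(u,\vec u)$ means that $u$ is not true or $\mathsf R(\vec u)$ holds.
\end{itemize}

We regard elements of $(Q^I)^\Gamma$ as maps $y:\Gamma\times I\to Q$ and put $\pi(y):=y(\cdot,\lett)$. Call $y$ \emph{admissible} if it satisfies (N1) and (N2) everywhere. This means that $\pi(y)\in Z$ and that $y(g,\pos)=(p_0g,\varepsilon)$ for all $g$, with a fixed $(p_0,\varepsilon)\in P$. An admissible $y$ is \emph{correct at $g$} if it satisfies at $g$ all elementary constraints that are active at $y(g,\pos)$. Then
\[
Y:=\{y\mid y\text{ is admissible and correct at every }g\in\Gamma\}
\]
is a subshift of finite type.

\begin{lemma}\label{lem:express}
Every admissible $y$ has an extension $\hat y:\Gamma\times\Vv\to Q$ that satisfies all constraints of $\Nn$ at each $\gamma$ at which $y$ is correct. Conversely, the restriction to $\Gamma\times I$ of any solution of $\Nn$ belongs to $Y$.
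\end{lemma}

\begin{proof}
The constraints (N3) and the $\mathsf{And}$-constraints in (N5) define the values of the $\tau_j$ and $\beta_j$ as functions of $y$. Let $\hat y$ be the resulting extension. Then $\hat y(\gamma,\tau_j)$ is true exactly if $\alpha_j$ is active at $y(\gamma,\pos)$. So the remaining constraints in (N4) and (N5) hold at $\gamma$ exactly if every active $\alpha_j$ holds at $\gamma$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:decode}
We have $\pi(Y)\subseteq\Gamma S^n(\pi(Y))$.
\end{lemma}

\begin{proof}
Let $y\in Y$. After a translation we may assume that $y(g,\pos)=(\psi(\Gamma)g,\varepsilon)$ for all $g$. Let $\ell=(\gamma,v)\in\Gamma\times\Vv$. The set $\psi(\gamma)D_v$ is connected, so the wire constraints force $y(g,\iota_g(\ell))$ to have the same value $z(\ell)$ for all $g$ in this set. The gate constraint at $\psi(\gamma)g_{c,\varepsilon}$ says that $z$ satisfies $c$ at $\gamma$. Hence $z$ is a solution of $\Nn$, and its restriction $y'$ belongs to $Y$ by Lemma~\ref{lem:express}. The output constraints say that $\pi(y)=S^n(\pi(y'))$.
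\end{proof}

\begin{lemma}\label{lem:encode}
For every admissible $y$ and every $\varepsilon\in\Ee$ there is an admissible $\Theta_\varepsilon(y)$ with $\pi(\Theta_\varepsilon(y))=S^n(\pi(y))$ and the following property. If $\Theta_\varepsilon(y)$ is not correct at $g$, then $g=\psi(\gamma)g_{c,\varepsilon}$ for some constraint $c$ and some $\gamma$ at which $y$ is not correct.
\end{lemma}

\begin{proof}
In the cell $g$, put $(\psi(\Gamma)g,\varepsilon)$ into the register $\pos$ and $S^n(\pi(y))(g)$ into the register $\lett$. Put $\hat y(\ell)$ into the register $\iota_g(\ell)$ for $\ell\in\mathcal L(g)$, and fill the other registers arbitrarily. The result is admissible because $S^n(Z)\subseteq Z$. It satisfies all wire and output constraints. The gate belonging to $(\gamma,c)$ fails only if $\hat y$ violates $c$ at $\gamma$. By Lemma~\ref{lem:express}, $y$ is then not correct at $\gamma$.
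\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show that $\pi(Y)=X(S,Z)$. Iterating Lemma~\ref{lem:decode} gives $\pi(Y)\subseteq\Gamma S^{nj}(Z)$ for all $j$, and so $\pi(Y)\subseteq X(S,Z)$.

For the converse, let $x_0\in X(S,Z)$. By \eqref{eq:desub} there are $x_j\in X(S,Z)\subseteq Z$ and $f_j\in F_n$ with
\[
x_j=f_j^{-1}S^n(x_{j+1}),\qquad j\geq0.
\]
Fix a finite non-empty set $K_0\subseteq\Gamma$. We use the freedom in $\varepsilon$ to keep all errors away from $K_0$. Suppose that a finite non-empty set $K_j$ is defined. By Proposition~\ref{prop:routing}~(d), there are fewer than $|\Ee|\,|K_j|$ triples $(\gamma,c,\varepsilon)$ with $\psi(\gamma)g_{c,\varepsilon}\in f_jK_j$. Hence we can choose $\varepsilon_j\in\Ee$ such that
\[
K_{j+1}:=\{\gamma\in\Gamma\mid\psi(\gamma)g_{c,\varepsilon_j}\in f_jK_j\text{ for some }c\}
\]
has fewer elements than $K_j$. Thus $K_J=\emptyset$ for some $J$.

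Let $y_J$ be any admissible configuration with $\pi(y_J)=x_J$, and define $y_j:=f_j^{-1}\Theta_{\varepsilon_j}(y_{j+1})$ for $j=J-1,\dots,0$. By Lemma~\ref{lem:encode} and downward induction, $y_j$ is admissible, satisfies $\pi(y_j)=x_j$ and is correct at every point of $K_j$. So for each finite $K_0$ there is an admissible preimage of $x_0$ that is correct on $K_0$. By compactness, $x_0\in\pi(Y)$. \qed

\section{Proof of the second main result}\label{sec:proof2}

Part (a) of Theorem~\ref{thm:threshold} is Corollary~\ref{cor:examples}~(a). For part (b), write $m:=|\det M|$ and $\rho:=\rho(M)>m$. We construct a limit set in which more information must cross the boundary of a cube than local rules can carry. This is the classical obstruction to soficity, see for instance \cite{KM13}.

\subsection{A sparse digit set}

\begin{lemma}\label{lem:sparse}
There are a digit set $F$ and a $\delta>0$ such that
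\[
\Big\|\sum_{i\leq j}M^i(f_i-f_i')\Big\|_\infty\geq\delta\rho^j
\]
for all $j\geq0$ and all $f_i,f_i'\in F$ with $f_j\neq f_j'$.
\end{lemma}

\begin{proof}
Choose an eigenvalue $\lambda$ with $|\lambda|=\rho$ and a non-zero real linear map $\ell:\R^d\to\C$ with $\ell\circ M=\lambda\ell$. Let $r_0,\dots,r_{m-1}$ represent $\Z^d/M\Z^d$, and put $C:=\max_{i,i'}|\ell(r_i-r_{i'})|$. For $u\in M\Z^d$, the set $F:=\{r_i+iu\mid0\leq i<m\}$ is a digit set. Distinct $f,f'\in F$ satisfy
\[
|\ell(u)|-C\leq|\ell(f-f')|\leq(m-1)|\ell(u)|+C.
\]
Therefore the image under $\ell$ of the sum in the statement has modulus at least
\[
\rho^j\Big(|\ell(u)|-C-\frac{(m-1)|\ell(u)|+C}{\rho-1}\Big).
\]
Since $m<\rho$, the bracket is positive if $u$ is chosen with $|\ell(u)|$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}~(b)}

Take $F$ from Lemma~\ref{lem:sparse} and $\Aa=\{0,1\}$, and let $S_0(a)$ be the constant patch with value $a$. Call the sets $M^n\gamma+F_n$ the tiles of level $n$. They partition $\Z^d$, and each tile of level $n+1$ is a union of tiles of level $n$. The set $S^n(\Aa^{\Z^d})$ consists of the configurations that are constant on all tiles of level $n$.

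Let $B_L:=\{1,\dots,L\}^d$ with $L$ large, and let $n$ be minimal with $\delta\rho^n\geq L$. Then $m^n=O(L^\alpha)$, where $\alpha:=\log m/\log\rho<1$.

We first bound the number of patches on $B_L$ from below. Call two points equivalent if they lie in a common tile of some level. Every configuration that is constant on equivalence classes belongs to $X(S)$. By Lemma~\ref{lem:sparse}, two equivalent points of $B_L$ lie in a common tile of level $n$. So each class meets $B_L$ in at most $m^n$ points, and $X(S)$ has at least
\begin{equation}\label{eq:lower}
2^{L^d/m^n}\geq2^{cL^{d-\alpha}}
\end{equation}
patches on $B_L$, for some $c>0$ independent of $L$.

Next, Lemma~\ref{lem:sparse} shows that no tile of level $n+1$ fits into a translate of $B_L$. Every $x\in X(S)$ is constant on the parts of one of the $m^{n+1}$ translates of the partition of level $n+1$. Given this translate, the values of $x$ on $B_L$ are determined by its values outside $B_L$. Hence a configuration on the complement of $B_L$ has at most $m^{n+1}$ completions in $X(S)$.

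Suppose that $X(S)$ is a letter-to-letter image of a subshift of finite type $Y$. There is a layer of $O(L^{d-1})$ cells along the boundary of $B_L$ such that any two points of $Y$ that agree on this layer can exchange their restrictions to $B_L$. Fix a patch on the layer. Then all resulting patches of $X(S)$ on $B_L$ are completions of a single exterior configuration. Thus $X(S)$ has at most $m^{n+1}2^{O(L^{d-1})}$ patches on $B_L$. Since $\alpha<1$, this contradicts \eqref{eq:lower} for large $L$. \qed

\end{document}
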